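\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newcommand{\mult}{\operatorname{mult}}

\title{\bf The largest integral trees with given nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A tree is integral if its adjacency eigenvalues are integers. Ghorbani, Mohammadian, and Tayfeh-Rezaie proved that only finitely many integral trees have a given nullity $h\geqslant2$. We show that, for $h\geqslant3$, such a tree has largest eigenvalue at most $(h+1)/2$ and has at most $(h-2)(h^2-1)/2$ edges. Both bounds are attained for every odd $h$, and we determine the extremal trees. The maximum order is $\Theta(h^3)$ for even $h$ as well. No integral tree has nullity $4$ or $6$, while every other nullity occurs, except possibly $14$, $26$, $34$, and $46$. Finally, the integral trees having a given positive integer as an eigenvalue of multiplicity $k\geqslant1$ are finite in number if and only if $k=2$.

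\vspace{3mm}
\noindent {\bf AMS Mathematics Subject Classification (2020):} 05C50, 05C05, 15A18.
\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$. We write $\varphi(G)=\varphi(G;x)$ for the characteristic polynomial of its adjacency matrix and $\lambda_1(G)\geqslant\cdots\geqslant\lambda_n(G)$ for the zeros of $\varphi(G)$, the {\sl eigenvalues} of $G$. If these are all integers, then $G$ is {\sl integral}. The multiplicity of $\lambda$ as an eigenvalue is $\mult(G;\lambda)$, and $\eta(G)=\mult(G;0)$ is the {\sl nullity} of $G$. As usual, $\Delta(G)$ is the maximum degree, $P_n$ is the path of order $n$, and $K_{1,p}$ is the star with $p$ edges. Subdividing each edge of $K_{1,p}$ once gives the tree $S(p)$; in particular, $S(0)=P_1$.

The study of integral graphs goes back to Harary and Schwenk \cite{har}. Brouwer \cite{bro} listed the integral trees of order at most $50$, and Brouwer and Haemers \cite{bh3} found those with largest eigenvalue $3$. Integral trees of arbitrarily large even and odd diameters were constructed in \cite{csi} and \cite{odd}, respectively. As for the nullity, Watanabe \cite{wat} showed that an integral tree with nullity $0$ is $P_2$, and Brouwer \cite{bro} showed that those with nullity $1$ are the trees $S(p^2-1)$. Ghorbani, Mohammadian, and Tayfeh-Rezaie \cite{gmt} then proved that for each $h\geqslant2$ there are only finitely many integral trees with nullity $h$, and exactly one if $h=2$ or $h=3$. Their proof of finiteness is a limiting argument that gives no bound, and we know of no bound obtained since. They closed with three questions. Is there an integral tree with nullity $4$? Are there arbitrarily large integers that are not nullities of integral trees? Are there only finitely many integral trees in which a given positive eigenvalue has a given multiplicity?

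In this article, we turn the finiteness theorem into a sharp bound. Theorem \ref{main} states that an integral tree $T$ of order $n$ with nullity $h\geqslant3$ satisfies
$$\lambda_1(T)\leqslant\frac{h+1}{2}\qquad\text{and}\qquad n\leqslant\frac{(h-2)(h^2-1)}{2}+1.$$
For each odd $h$, exactly one tree attains the second bound. For even $h$ we do not find the exact maximum order, but we show that it exceeds $h^3/37$ when $h$ is large. We also answer the three questions. There is no integral tree with nullity $4$ or $6$ (Corollary \ref{four}), every $h\geqslant47$ is a nullity (Theorem \ref{all}), and finiteness holds for a positive eigenvalue precisely when the multiplicity is $2$ (Theorem \ref{nonzero}).

\section{Rooted trees}

In this section we attach two rational functions to a rooted tree and use them to count eigenvalues. They come from a classical recursion, which underlies the algorithm of Jacobs and Trevisan \cite{jt} and was applied to integral trees in \cite{cjs, jul}. We use freely the interlacing theorem, the Perron--Frobenius theorem, and the symmetry of the spectrum of a forest about $0$; see \cite{bh}.

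Let $T$ be a tree with root $v$. The {\sl branches} at $v$ are the components $T_1,\ldots,T_d$ of $T-v$, where $T_i$ is rooted at the neighbor $v_i$ of $v$. Unless we say otherwise, $K_{1,p}$ and $S(p)$ are rooted at their centers. Take orthonormal eigenvectors $y_1,\ldots,y_n$ for $\lambda_1(T),\ldots,\lambda_n(T)$ and put
$$\nu_T(t)=\sum_{j:\,\lambda_j^2(T)=t}y_j(v)^2,\qquad g_T(z)=\sum_t\frac{\nu_T(t)}{z-t}.$$
Then
\begin{equation}\label{mom}
\sum_t\nu_T(t)=1,\qquad\sum_tt\,\nu_T(t)=d,\qquad\nu_T\big(\lambda_1^2(T)\big)>0.
\end{equation}
The function $\varphi(T-v)/\varphi(T)=\sum_jy_j(v)^2/(x-\lambda_j(T))$ is odd, so it equals $x\,g_T(x^2)$. Define
$$\rho_T=\sum_{i=1}^d\nu_{T_i},\qquad f_T(z)=1-\sum_{i=1}^dg_{T_i}(z)=1-\sum_t\frac{\rho_T(t)}{z-t}.$$
The expansion $\varphi(T)=x\varphi(T-v)-\sum_i\varphi(T-v-v_i)$ becomes
\begin{equation}\label{rec}
\varphi(T)=x\,f_T(x^2)\,\varphi(T-v),\qquad\text{that is,}\qquad g_T(z)=\frac1{z\,f_T(z)}.
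\end{equation}
For example, for every positive integer $t$,
\begin{equation}\label{ex}
g_{P_1}=\frac1z,\quad g_{K_{1,t}}=\frac1{z-t},\quad g_{S(t-1)}=\frac{z-1}{z(z-t)},
\end{equation}
and $\varphi(S(t-1))=x(x^2-t)(x^2-1)^{t-2}$.

\begin{lem}\label{poles}
Let $T$ be a tree of order at least $2$ with root $v$, and let $t_1<\cdots<t_s$ be the poles of $f_T$.
\begin{itemize}
\item[\rm(i)] We have $f_T(z)=\prod_{j=1}^s(z-\theta_j)/(z-t_j)$, where $0\leqslant t_1<\theta_1<\cdots<t_s<\theta_s$. Each $\sqrt{\theta_j}$ is an eigenvalue of $T$. Moreover, $t_s=\lambda_1^2(T-v)$ and $\theta_s=\lambda_1^2(T)$.
\item[\rm(ii)] Let $\lambda\geqslant0$. If $\lambda^2$ is a pole, then $\mult(T;\lambda)=\mult(T-v;\lambda)-1$. If not, then $\mult(T;\lambda)\geqslant\mult(T-v;\lambda)$. If $0$ is not a pole, then $\eta(T)=\eta(T-v)+1$.
\item[\rm(iii)] If all branches at $v$ are integral and all $\theta_j$ are perfect squares, then $T$ is integral.
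\end{itemize}
\end{lem}

\begin{proof}
The function $f_T$ increases from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to $1$ after the last one. This locates its $s$ zeros. The value of $t_s$ is given by \eqref{mom}. The function $xf_T(x^2)$ has a simple pole at $\lambda$ if $\lambda^2$ is a pole of $f_T$, and is regular at $\lambda$ otherwise. If $0$ is not a pole, then $f_T(0)>0$. All remaining assertions now follow from \eqref{rec}.
\end{proof}

Call a vertex a {\sl hub} if one of the branches at it is $P_2$. Let $m(G)$ and $r(G)$ be the numbers of eigenvalues of $G$ in $(-1,1)$ and in $(1,\infty)$, respectively. The importance of $m(G)$ and of pendant copies of $P_2$ for our problem was recognized in \cite{gmt}.

\begin{lem}\label{end}
A tree of order at least $3$ without a hub has a vertex whose branches are $\ell\geqslant2$ copies of $P_1$ and one further tree $T'\neq P_2$.
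\end{lem}

\begin{proof}
Let $w_0w_1w_2\cdots$ be a longest path. All neighbors of $w_1$ other than $w_2$ are leaves. There are at least two of them, as otherwise $w_2$ is a hub. So $w_1$ is the required vertex.
\end{proof}

\begin{lem}\label{rm}
Every forest $T$ satisfies $r(T)\leqslant m(T)$. In particular, $m(T)\geqslant1$ for every tree $T\neq P_2$.
\end{lem}

\begin{proof}
We use induction on the order $n$, and may assume that $T$ is a tree with $n\geqslant3$. By interlacing, $r(T)\leqslant r(T-v)+1$ and $m(T-v)\leqslant m(T)+1$ for every vertex $v$.

Suppose that $T$ has a hub $v$, and root $T$ there. Then $1$ is a pole of $f_T$, so $\mult(T-v;1)=\mult(T;1)+1$. Subtracting from $n=m(T)+2\mult(T;1)+2r(T)$ the corresponding identity for $T-v$, we get
$$m(T)-m(T-v)=3-2\big(r(T)-r(T-v)\big)\geqslant1.$$
Hence $r(T)\leqslant r(T-v)+1\leqslant m(T-v)+1\leqslant m(T)$.

If there is no hub, take the vertex of Lemma \ref{end}. Then $m(T')+\ell\leqslant m(T)+1$, and so $r(T)\leqslant r(T')+1\leqslant m(T')+1\leqslant m(T)$.

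Finally, a tree with $m(T)=0$ has $r(T)=0$. Its largest eigenvalue is therefore $1$, and it is $P_2$.
\end{proof}

The second assertion of Lemma \ref{rm} was first proved in \cite{gmt}.

\section{Trees with no eigenvalue in $(0,1)$}

Let $\mathscr G$ be the class of trees with no eigenvalue in $(0,1)$, that is, with $m(T)=\eta(T)$. It contains all integral trees. By Lemma \ref{rm}, its only member with nullity $0$ is $P_2$. The aim of this section is to bound $\lambda_1^2-\lambda_2^2$ for trees in $\mathscr G$ in terms of the nullity.

\begin{lem}\label{struct}
Let $T\in\mathscr G$ have nullity $h$ and root $v$, and let $T_1,\ldots,T_d$ be the branches at $v$. Put $h_i=\eta(T_i)$.
\begin{itemize}
\item[\rm(i)] If $v$ is not a hub, then $d\leqslant h+1$.
\item[\rm(ii)] If $0$ is a pole of $f_T$, then all $T_i$ belong to $\mathscr G$ and $\sum_ih_i=h+1$.
\item[\rm(iii)] If $v$ is a hub, then $1$ is the least pole of $f_T$, all $T_i$ belong to $\mathscr G$, and $\sum_ih_i=h-1$. Moreover, the root of $T_i$ has degree at most $h_i+1$ in $T_i$.
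\item[\rm(iv)] If $h=1$, then $T$ is isomorphic to $S(p)$ for some $p\geqslant0$.
\end{itemize}
\end{lem}

\begin{proof}
Interlacing gives $\sum_im(T_i)\leqslant h+1$. This implies (i) by Lemma \ref{rm}. It also implies (ii), because in that case $\eta(T-v)=h+1$ by Lemma \ref{poles}(ii).

Let $v$ be a hub, so that $1$ is a pole of $f_T$. A smaller pole would give a zero of $f_T$ in $(0,1)$, which is impossible. By Lemma \ref{poles}(ii), it follows that $T-v$ has no eigenvalue in $(0,1)$ and has nullity $h-1$. Suppose that the root of $T_i$ is a hub of $T_i$. By what we have just proved, $0$ is not a pole of $f_{T_i}$. By \eqref{rec}, it is then a pole of $g_{T_i}$ and hence of $f_T$, a contradiction. So (i) applies to $T_i$, and (iii) follows.

For (iv), we may assume that $T$ has order at least $3$. If $T$ had no hub, then (ii) and Lemma \ref{end} would give $2=\ell+\eta(T')\geqslant3$. So $T$ has a hub, and by (iii) every branch at it is $P_2$.
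\end{proof}

In the situation of Lemma \ref{struct}(iii), writing $\frac{z-1}{z-t}=1+\frac{t-1}{z-t}$ and using \eqref{mom}, we obtain
\begin{equation}\label{hub}
(z-1)f_T(z)=z-1-d-\sum_{t>1}\frac{w(t)}{z-t},\qquad\text{where}\quad w(t)=(t-1)\rho_T(t),
\end{equation}
and
\begin{equation}\label{mass}
\sigma:=\sum_{t>1}w(t)=\sum_{i=1}^d\big(\deg_{T_i}(v_i)-1\big)\leqslant h-1.
\end{equation}

\begin{lem}\label{delta}
Every $T\in\mathscr G$ satisfies $\lambda_1^2(T)\leqslant\Delta(T)+\eta(T)$.
\end{lem}

\begin{proof}
We use induction on the order, the cases $P_1$ and $P_2$ being clear. Put $\Delta=\Delta(T)$, $h=\eta(T)$, and $z=\Delta+h$. Root $T$ at a hub if there is one, and at the vertex of Lemma \ref{end} otherwise. By Lemma \ref{poles}(i), it suffices to show that all poles of $f_T$ are at most $z-1$ and that $f_T(z)\geqslant0$.

If the root is a hub, then each branch lies in $\mathscr G$ and has nullity at most $h-1$. By induction, all poles are at most $z-1$. Now \eqref{hub} and \eqref{mass} give $(z-1)f_T(z)\geqslant z-1-\Delta-(h-1)=0$.

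In the other case, Lemma \ref{struct}(ii) shows that $T'\in\mathscr G$ and $\eta(T')=h+1-\ell\leqslant h-1$. So again all poles are at most $z-1$. Also $\ell\leqslant h$, since $T'\neq P_2$. The root of $T'$ has degree at most $\Delta-1$ in $T'$. Hence, by \eqref{mom},
$$z\,f_T(z)=z-\ell-1-\sum_t\frac{t\,\nu_{T'}(t)}{z-t}\geqslant z-h-1-(\Delta-1)=0.\eqno\qedhere$$
\end{proof}

The next theorem is the key step. The second-moment estimate in its proof is a form of Temple's inequality \cite{tem}.

\begin{thm}\label{gap}
Let $T\in\mathscr G$ have nullity $h\geqslant2$, and write $\lambda_j=\lambda_j(T)$. If $\lambda_1^2$ is an integer greater than $2h+1$, then $\lambda_2>1$ and
$$\lambda_1^2-\lambda_2^2\leqslant h.$$
If equality holds, then for some $\delta\in\{1,h-1\}$ we can root $T$ at a hub of degree $\lambda_1^2-1-\delta$ in such a way that the poles of $f_T$ are $1$ and $\lambda_2^2+\delta$, and $\sigma=h-1$ in \eqref{mass}.
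\end{thm}

\begin{proof}
Root $T$ at a vertex of degree $\Delta=\Delta(T)$. Lemma \ref{delta} gives $\Delta>h+1$, so the root is a hub by Lemma \ref{struct}(i). We use the notation of Lemma \ref{poles}, and put
$$F(z)=(z-1)f_T(z),\qquad D=\Delta+1,\qquad\delta=\lambda_1^2-D.$$
As $h\geqslant2$, some branch is not $P_2$. It is not $P_1$ either, since $0$ is not a pole. Thus $t_s>1=t_1$, so that $s\geqslant2$ and $\sigma>0$. By \eqref{hub}, the equation $F(\lambda_1^2)=0$ reads $\delta=\sum_tw(t)/(\lambda_1^2-t)$, whence $\delta>0$. Since $\delta$ is an integer, this and Lemma \ref{delta} yield
$$1\leqslant\delta\leqslant h-1.$$

The zeros of $F$ are $\theta_1,\ldots,\theta_s$, and $F'>0$ by \eqref{hub}. Therefore $1/F(z)=\sum_j\omega_j/(z-\theta_j)$ with all $\omega_j>0$. At infinity, \eqref{hub} gives $1/F(z)=z^{-1}+Dz^{-2}+(D^2+\sigma)z^{-3}+\cdots$, and hence
$$\sum_j\omega_j=1,\qquad\sum_j\omega_j\theta_j=D,\qquad\sum_j\omega_j\theta_j^2=D^2+\sigma.$$
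Let $\gamma=\theta_s-\theta_{s-1}$. As $\theta_s=D+\delta$, we find that
\begin{equation}\label{temple}
0\leqslant\sum_j\omega_j(\theta_j-\theta_s)(\theta_j-\theta_{s-1})=\sigma-\delta(\gamma-\delta).
\end{equation}
Since $\lambda_2\geqslant\sqrt{\theta_{s-1}}>1$, it follows that
$$\lambda_1^2-\lambda_2^2\leqslant\gamma\leqslant\delta+\frac\sigma\delta\leqslant\delta+\frac{h-1}\delta\leqslant h.$$

If equality holds throughout, then $\delta\in\{1,h-1\}$, $\sigma=h-1$, and $\theta_{s-1}=\lambda_2^2$. Moreover, the sum in \eqref{temple} vanishes, so $s=2$. Then $F(z)=z-D-\sigma/(z-t_2)$, and the sum of its zeros is $\lambda_1^2+\lambda_2^2=D+t_2$. Thus $t_2=\lambda_2^2+\delta$.
\end{proof}

\section{The order of integral trees with a given nullity}

In this section we prove our main result. We begin by describing the extremal trees.

\begin{deff}\label{defU}
For positive integers $t_1,\ldots,t_h$, let $U(t_1,\ldots,t_h)$ be the rooted tree whose branches are $P_1,S(t_1-1),\ldots,S(t_h-1)$. In the list of arguments, $t^{[p]}$ stands for $p$ copies of $t$. For integers $1\leqslant a<b$, put
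$$W(a,b)=U\big((a^2)^{[b^2-a^2]}\big),$$
and for $a\geqslant2$, put
$$W'(a)=U\big(((a-1)^2)^{[2a]},\,(a+1)^2-2\big).$$
\end{deff}

The trees $W(a,b)$ belong to the family of Csikv\'ari \cite{csi}. By \eqref{rec} and \eqref{ex}, the tree $U=U(t_1,\ldots,t_h)$ satisfies
\begin{equation}\label{fU}
f_U(z)=\frac{z-1}{z}\,\psi(z),\qquad\text{where}\quad\psi(z)=1-\sum_{i=1}^h\frac1{z-t_i},
\end{equation}
and
\begin{equation}\label{phiU}
\varphi(U)=x^h(x^2-1)^{1+\sum_i(t_i-2)}\,\psi(x^2)\prod_{i=1}^h(x^2-t_i).
\end{equation}
So $U$ has nullity $h$, and its order is $2+\sum_i(2t_i-1)$. For $W(a,b)$ we have $\psi(z)=(z-b^2)/(z-a^2)$. For $W'(a)$, substitution shows that the two zeros of $\psi$ are $a^2$ and $(a+1)^2$. Hence both trees are integral. The tree $W(a,b)$ has nullity $b^2-a^2$ and largest eigenvalue $b$, while $W'(a)$ has nullity $2a+1$ and largest eigenvalue $a+1$.

\begin{lem}\label{order}
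Let $T$ be an integral tree of order $n$ with nullity $h\geqslant1$. If $b\geqslant2$ is a real number with $\lambda_1(T)\leqslant b$, then
$$n\leqslant2-h+2(b^2-1)+2(h-1)\big((b-1)^2-1\big),$$
and the inequality is strict if $\lambda_1(T)<b$.
\end{lem}

\begin{proof}
Put $r=r(T)$ and $\mu=\mult(T;1)$. Then $n=h+2\mu+2r$. The sum of the squares of all eigenvalues is twice the number of edges, so $n-1=\mu+\sum_{j\leqslant r}\lambda_j^2(T)$. Eliminating $\mu$, we get
$$n=2-h+2\sum_{j=1}^r\big(\lambda_j^2(T)-1\big).$$
Now $r\leqslant h$ by Lemma \ref{rm}, and $\lambda_j(T)\leqslant b-1$ for $j\geqslant2$, since the largest eigenvalue is simple.
\end{proof}

For $\lambda_1(T)\leqslant3$ we rely on the following fact, read from Brouwer's table \cite{bro}; see also \cite{bh3}. It is our only use of a computer classification. Let $Y(p)$ be the tree consisting of two adjacent vertices with $p$ leaves attached to each.

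\begin{thm}[\cite{bro}]\label{table}
Exactly four integral trees of order at most $50$ have nullity between $2$ and $6$. They are $Y(2)$, of nullity $2$; the star $K_{1,4}=W(1,2)$, of nullity $3$; and the trees $W'(2)$ and $W(2,3)$, of nullity $5$ and orders $19$ and $37$.
\end{thm}

\begin{thm}\label{main}
Let $T$ be an integral tree of order $n$ with nullity $h\geqslant3$. Then
$$\lambda_1(T)\leqslant\frac{h+1}2\qquad\text{and}\qquad n\leqslant\frac{(h-2)(h^2-1)}2+1.$$
Equality holds in the first bound if and only if $h=2a+1$ is odd and either $T=W(a,a+1)$, or $a\geqslant2$ and $T=W'(a)$. Equality holds in the second bound if and only if $h=2a+1$ is odd and $T=W(a,a+1)$.
\end{thm}

\begin{proof}
Put $b=\lambda_1(T)$ and $a=b-1$. For the assertions on $\lambda_1(T)$, we assume that $h\leqslant2b-1$ and show that $T$ is $W(a,a+1)$ or $W'(a)$. If $b\leqslant3$, then $h\leqslant5$ and Lemma \ref{order} gives $n\leqslant5h+12\leqslant37$, so Theorem \ref{table} applies.

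Let $b\geqslant4$. Then $b^2>4b-1\geqslant2h+1$, and Theorem \ref{gap} yields
$$2b-1\leqslant\lambda_1^2(T)-\lambda_2^2(T)\leqslant h\leqslant2b-1.$$
Hence $h=2a+1$, $\lambda_2(T)=a$, and equality holds in Theorem \ref{gap}. Root $T$ at the hub $v$ given by that theorem. The poles of $f_T$ are $1$ and $\tau=a^2+\delta$, where $\delta\in\{1,h-1\}$.

As $a^2<\tau<b^2$, the number $\sqrt\tau$ is not an eigenvalue of $T$. So it is a simple eigenvalue of $T-v$. Thus one branch $R$ has largest eigenvalue $\sqrt\tau$, and all other branches have largest eigenvalue $1$ and are copies of $P_2$. By Lemma \ref{struct}(iii), $R\in\mathscr G$ and $\eta(R)=h-1$. Since $\sigma=h-1$, the root $u$ of $R$ has degree $h$ in $R$. The function $\nu_R$ vanishes outside $\{1,\tau\}$, so \eqref{mom} and \eqref{rec} give
$$g_R(z)=\frac{z-t}{(z-1)(z-\tau)},\qquad f_R(z)=\frac{(z-1)(z-\tau)}{z(z-t)},\qquad\text{where}\quad t=\tau+1-h.$$
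Here $t=a^2$ if $\delta=h-1$, and $t=(a-1)^2$ if $\delta=1$. In particular, $t\geqslant4$.

By Lemma \ref{struct}(ii), the $h$ branches of $R$ at $u$ belong to $\mathscr G$ and their nullities add up to $h$. None of them is $P_2$, since $1$ is not a pole of $f_R$. So each has nullity $1$ and, by Lemma \ref{struct}(iv), is isomorphic to some $S(p)$. Its largest eigenvalue is $0$ or $\sqrt t$, so it is $P_1$ or $S(t-1)$. In the latter case it is rooted at its center. Indeed, for any other vertex of $S(t-1)$ there is an eigenvector for $1$ that does not vanish there, whereas $1$ is not a pole of $f_R$. If $q$ branches are copies of $S(t-1)$, then computing the residue of $f_R$ at $t$ in two ways gives $q(t-1)/t=(t-1)(\tau-t)/t$. Hence $q=h-1$.

The remaining branch of $T$ at $u$ is $S(\deg v-1)$, and $\deg v=b^2-1-\delta$. Therefore
$$T=U\big(t^{[h-1]},\,b^2-1-\delta\big).$$
This is $W(a,a+1)$ if $\delta=h-1$, and $W'(a)$ if $\delta=1$, as required.

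Finally, applying Lemma \ref{order} with $(h+1)/2$ in the role of $b$, we obtain
$$n\leqslant2-h+\frac{h(h-1)^2}2=\frac{(h-2)(h^2-1)}2+1.$$
Equality requires $\lambda_1(T)=(h+1)/2$. For $h=2a+1$, the order of $W(a,a+1)$ is $2+h(2a^2-1)$, which equals the bound. The order of $W'(a)$ is smaller by $2(2a-1)^2$.
\end{proof}

\begin{cor}\label{four}
There is no integral tree with nullity $4$ or $6$. The integral trees with nullity $5$ are $W(2,3)$ and $W'(2)$.
\end{cor}

\begin{proof}
If $4\leqslant h\leqslant6$, then the largest eigenvalue is at most $3$ by Theorem \ref{main}. So the order is at most $5h+12\leqslant42$ by Lemma \ref{order}, and Theorem \ref{table} applies.
\end{proof}

\section{Integral trees with even nullity}

The trees $W(a,a+1)$ realize all odd nullities $h\geqslant3$, and the trees $W(a,a+2)$ realize all multiples of $4$ from $8$ on. No difference of two squares is congruent to $2$ modulo $4$, so another idea is needed for this class. We use a local exchange, which can already be seen among the trees with largest eigenvalue $3$ in \cite{bro, bh3}.

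\begin{lem}\label{exch}
Suppose that four branches at a vertex of an integral tree $T$ are copies of $S(3)$. Replacing them by one copy of $P_1$ and three copies of $K_{1,4}$ gives an integral tree with nullity $\eta(T)+6$.
\end{lem}

\begin{proof}
Root $T$ at this vertex. By \eqref{ex}, we have $4g_{S(3)}=g_{P_1}+3g_{K_{1,4}}$, so $f_T$ does not change. By \eqref{rec}, the characteristic polynomial is multiplied by
$$\frac{\varphi(P_1)\varphi(K_{1,4})^3}{\varphi(S(3))^4}=\frac{x^6}{(x^2-4)(x^2-1)^8}.\eqno\qedhere$$
\end{proof}

We shall apply the exchange to $W(2,c)$ and to the following two families.

\begin{lem}\label{X}
Let $a<b<c<d$ be positive integers for which $k=(b^2-a^2)(d^2-c^2)/(c^2-a^2)$ is an integer. Then
$$X(a,b,c,d)=U\big((a^2)^{[b^2-a^2+k]},\,(c^2)^{[d^2-c^2-k]}\big)$$
is integral, with nullity $b^2-a^2+d^2-c^2$ and largest eigenvalue $d$.
\end{lem}

\begin{proof}
Note that $k<d^2-c^2$. By partial fractions,
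$$\psi(z)=1-\frac{b^2-a^2+k}{z-a^2}-\frac{d^2-c^2-k}{z-c^2}=\frac{(z-b^2)(z-d^2)}{(z-a^2)(z-c^2)}.$$
Now use \eqref{phiU}.
\end{proof}

\begin{lem}\label{H}
Let $2\leqslant a<b<c$ be integers. Put $w=(b^2-a^2)(c^2-b^2)$ and $d=a^2-b^2+c^2-1$, and write $w=q(b^2-4)+p$ with $0\leqslant p<b^2-4$. Suppose that $q+p\leqslant d$. Let $H(a,b,c)$ be the rooted tree whose branches are $q$ copies of $W(2,b)$, $p$ copies of $U(b^2-1)$, and $d-q-p$ copies of $P_2$. Then $H(a,b,c)$ is integral and has nullity $w+1$.
\end{lem}

\begin{proof}
All branches are integral, as $U(b^2-1)$ is isomorphic to $S(b^2-1)$. By \eqref{rec} and \eqref{fU}, a branch $R$ with nullity $e$, of any of the three kinds, satisfies $(z-1)g_R(z)=1+e/(z-b^2)$. The nullities of the branches add up to $w$. Hence
$$(z-1)f_{H(a,b,c)}(z)=z-1-d-\frac w{z-b^2}=\frac{(z-a^2)(z-c^2)}{z-b^2},$$
and the result follows from Lemma \ref{poles}.
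\end{proof}

\begin{thm}\label{all}
Every nonnegative integer $h\notin\{4,6,14,26,34,46\}$ is the nullity of an integral tree.
\end{thm}

\begin{proof}
In view of $P_1$, $P_2$, and the opening remarks of this section, we may assume that $h\equiv2\pmod4$. The double star $Y(p^2+p)$ has nonzero eigenvalues $\pm p$ and $\pm(p+1)$, each simple; see \cite{ws} for integral double stars. Its nullity is $2p^2+2p-2$, which gives $h=2,10,22,58$.

If an integral tree with nullity $h_0$ contains $J$ disjoint quadruples of branches as in Lemma \ref{exch}, then all of $h_0,h_0+6,\ldots,h_0+6J$ are nullities. For $W(2,c)$ with $c$ even, we have $J=(c^2-4)/4$. For $H(a,b,c)$, we can take $J=q\lfloor(b^2-4)/4\rfloor$. This leads to the following table.
$$\begin{array}{l|c|c|c|c}
\text{tree}&(q,p,d)&h_0&J&h_0+6J\\\hline
W(2,c),\ c\geqslant4\text{ even}&&c^2-4&(c^2-4)/4&5(c^2-4)/2\\
X(2,4,5,9)&&68&11&134\\
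H(2,3,4)&(7,0,10)&36&7&78\\
H(3,4,5)&(5,3,17)&64&15&154\\
H(2,3,6)&(27,0,30)&136&27&298\\
H(4,5,8)&(16,15,54)&352&80&832\\
H(2,5,c),\ q=c^2-25&(q,0,q+3)&21q+1&5q&51q+1
\end{array}$$
We consider the three even classes modulo $6$ in turn.

Let $h\equiv0\pmod6$. The trees $W(2,4)$ and $H(2,3,4)$ cover the ranges from $12$ to $30$ and from $36$ to $78$. The trees $W(2,c)$ with $c\geqslant8$ even and $3\nmid c$ cover all $h\geqslant60$, since $(c+4)^2-4\leqslant5(c^2-4)/2$.

Let $h\equiv2\pmod6$. The trees $W(2,6)$ and $X(2,4,5,9)$ cover the range from $32$ to $134$. The trees $W(2,c)$ with $c\geqslant12$ and $6\mid c$ cover all $h\geqslant140$, since $(c+6)^2-4\leqslant5(c^2-4)/2$.

Let $h\equiv4\pmod6$. The trees $H(3,4,5)$, $H(2,3,6)$, $H(2,5,6)$, and $H(4,5,8)$ cover the range from $64$ to $832$; the third one contributes $232$ to $562$. The trees $H(2,5,c)$ with $c\geqslant8$ even cover all $h\geqslant820$, since $(c+2)^2-25\leqslant2(c^2-25)$.

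The only integers $h\equiv2\pmod4$ not obtained are $6$, $14$, $26$, $34$, and $46$.
\end{proof}

We now show that Theorem \ref{main} gives the right order of magnitude for both parities.

\begin{thm}\label{cubic}
For every sufficiently large $h$, the maximum order of an integral tree with nullity $h$ lies between $h^3/37$ and $h^3/2$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, only the lower bound for even $h$ needs a proof. Let $b\geqslant4$ be congruent to $2$, $4$, or $8$ modulo $18$. Then $e=(b^2-4)/3$ is a multiple of $4$, congruent modulo $3$ to $0$, $1$, or $2$, respectively. Lemma \ref{X} applies to the quadruple $(2,b,8e+2,8e+6)$, with $k=3$. It gives an integral tree with nullity $h_0=67e+32$ that has $3e+3$ branches $S(3)$ and $64e+29$ branches $S((8e+2)^2-1)$ at its root.

Choose the class of $b$ modulo $18$ so that $h_0\equiv h\pmod6$, and take the largest $b$ in this class with $h_0\leqslant h$. Then $h-h_0=O(\sqrt h)$ and $e\sim h/67$. So, for large $h$, we can perform $(h-h_0)/6$ exchanges and reach nullity $h$. The large branches are untouched, and hence the order of the resulting tree is at least
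$$(64e+29)\big(2(8e+2)^2-1\big)\sim\frac{8192}{67^3}\,h^3.$$
Since $67^3<37\cdot8192$, the theorem follows.
\end{proof}

\section{Nonzero eigenvalues with a given multiplicity}

In this section we decide when the finiteness theorem has an analogue for a nonzero eigenvalue. As in \cite{gmt}, we use the Parter--Wiener theorem.

\begin{thm}[\cite{par, wie}]\label{pw}
Whenever $\lambda$ is a multiple eigenvalue of a tree $T$, some vertex $v$ satisfies $\mult(T-v;\lambda)=\mult(T;\lambda)+1$.
\end{thm}

\begin{lem}\label{two}
The tree $S(3)$ is the only integral tree with a positive eigenvalue of multiplicity $2$.
\end{lem}

\begin{proof}
Let $T$ be integral with $\mult(T;\lambda)=2$ and $\lambda\geqslant1$. Root $T$ at a vertex $v$ given by Theorem \ref{pw}. In the notation of Lemma \ref{poles}, $\lambda^2$ is a pole $t_p$ of $f_T$. At most three branches have the eigenvalue $\lambda$, so $\rho_T(t_p)\leqslant3$. On the other hand,
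$$\rho_T(t_p)=(\theta_p-t_p)\prod_{j<p}\frac{t_p-\theta_j}{t_p-t_j}\prod_{j>p}\frac{\theta_j-t_p}{t_j-t_p}.$$
All $\theta_j$ are perfect squares, so $\theta_p-t_p\geqslant2\lambda+1$. The factors with $j>p$ exceed $1$. If $p>1$, then the inequalities $\theta_j<t_{j+1}$ show that the product over $j<p$ is at least $(t_p-\theta_{p-1})/(t_p-t_1)\geqslant(2\lambda-1)/\lambda^2$. The last bound also holds for the empty product. Hence
$$3\geqslant\rho_T(t_p)\geqslant4-\lambda^{-2}.$$
This forces $\lambda=1$, $\rho_T(1)=3$, and $p=s$. Moreover, $p=1$ by Lemma \ref{struct}(iii), since every branch with $\nu(1)>0$ now has largest eigenvalue $1$ and $v$ is therefore a hub. Thus there are three branches, each equal to $P_2$, and $T=S(3)$. Conversely, $\varphi(S(3))=x(x^2-4)(x^2-1)^2$.
\end{proof}

For larger multiplicities we use a Pell equation, a familiar tool in the construction of integral trees; see, for instance, \cite{odd}. The next lemma supplies a suitable coefficient.

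\begin{lem}\label{kappa}
Let $\lambda\geqslant1$ and $k\geqslant3$ be integers. For some $(p,i)\in\{(1,0),(1,1),(2,0)\}$, the number
$$\kappa_{p,i}=\frac{(k+1)\lambda^2-i(\lambda^2-1)}{p(2\lambda-1)(2\lambda+p)}$$
is greater than $1$ and is not the square of a rational number.
\end{lem}

\begin{proof}
We have $\kappa_{1,0}=(k+1)\lambda^2/(4\lambda^2-1)>1$, so we may assume that $(k+1)(4\lambda^2-1)$ is a square. Then $k\geqslant4$.

If $\lambda$ is even, then $\kappa_{1,1}=(k\lambda^2+1)/(4\lambda^2-1)>1$. It is not a square, since $(k\lambda^2+1)(4\lambda^2-1)\equiv3\pmod4$.

If $\lambda$ is odd, then $4\lambda^2-1\equiv3\pmod8$. So $k+1$ has the form $4^j(8l+3)$, and hence $k+1\geqslant11$. The denominator of $\kappa_{2,0}$ is at most $9\lambda^2$, which gives $\kappa_{2,0}>1$. The fraction $\kappa_{2,0}/\kappa_{1,0}=(2\lambda+1)/(4\lambda+4)$ is in lowest terms, and its numerator is $3$ modulo $4$. Thus $\kappa_{2,0}$ is not a square.
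\end{proof}

\begin{thm}\label{nonzero}
Let $\lambda$ and $k$ be positive integers. There are infinitely many integral trees $T$ with $\mult(T;\lambda)=k$ if and only if $k\neq2$.
\end{thm}

\begin{proof}
The case $k=2$ is settled by Lemma \ref{two}. For $k=1$ and any integer $y\geqslant2$, let $T$ have as branches $\lambda^2y^2$ copies of $P_1$ and $(2\lambda+1)(y^2-1)$ copies of $K_{1,(\lambda+1)^2}$. Then
$$f_T(z)=\frac{(z-\lambda^2)\big(z-(\lambda+1)^2y^2\big)}{z\big(z-(\lambda+1)^2\big)}.$$
By \eqref{rec}, $T$ is integral and $\lambda$ is a simple eigenvalue of $T$.

Now let $k\geqslant3$. Take $p$, $i$, and $\kappa=\kappa_{p,i}$ from Lemma \ref{kappa}, and write $\kappa=P/Q$ with positive integers $P$ and $Q$. As $PQ$ is not a square, the equation $\xi^2-PQ\zeta^2=1$ has infinitely many solutions in positive integers. For each of them, $\alpha=\xi+P\zeta$ and $\beta=\xi+Q\zeta$ satisfy $\alpha^2-1=\kappa(\beta^2-1)$. Put $c=\lambda\alpha$ and $e=\lambda\beta$, and consider
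$$f(z)=\frac{\big(z-(\lambda-1)^2\big)\big(z-(\lambda+p)^2\big)(z-c^2)}{z(z-\lambda^2)(z-e^2)}=1-\frac{\rho_0}z-\frac{\rho_1}{z-\lambda^2}-\frac{\rho_2}{z-e^2}.$$
Computing residues, we find that
$$\rho_0=\frac{(\lambda-1)^2(\lambda+p)^2\alpha^2}{e^2},\qquad\rho_1=k+1-i+\frac i{\lambda^2}.$$
The expansion at infinity gives $\rho_0+\rho_1+\rho_2=k+1+d$, where
$$d=(\lambda-1)^2+(\lambda+p)^2+c^2-\lambda^2-e^2-k-1.$$
As $\beta\to\infty$, we have $d/e^2\to\kappa-1>0$. We shall construct a tree $T$ with $f_T=f$ for every solution with $\beta$ large.

Let $M=(\lambda-1)^2(\lambda+p)^2\alpha^2-i(\lambda^2-1)\beta^2$. If $\lambda=1$, then $M=0$. If $\lambda\geqslant2$, then $M\geqslant\beta^2$. In both cases $M/e^2$ is bounded, so we can fix an integer $L>\lambda$ such that $M/L^2\leqslant d$ for all large $\beta$. Since $L^2$ and $(L+1)^2$ are coprime, for large $\beta$ we can write
$$M=j_1^2+\cdots+j_d^2\qquad\text{with}\quad j_1,\ldots,j_d\in\{0,L,L+1\}.$$
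For $0\leqslant j<e$, let $B_j$ be the rooted tree with $e^2-j^2$ branches $K_{1,j^2}$, where $K_{1,0}=P_1$. By \eqref{rec}, its eigenvalues lie in $\{0,\pm j,\pm e\}$, and
$$\nu_{B_j}(0)=j^2/e^2,\qquad\nu_{B_j}(e^2)=1-j^2/e^2.$$

Let $T$ have as branches $B_{j_1},\ldots,B_{j_d}$ and $k+1$ stars $K_{1,\lambda^2}$, of which $i$ are rooted at a leaf and the others at the center. A star rooted at a leaf contributes $1/\lambda^2$ to $\rho_T(\lambda^2)$ and $1-1/\lambda^2=(\lambda^2-1)\beta^2/e^2$ to $\rho_T(0)$. Hence $\rho_T(0)=\rho_0$ and $\rho_T(\lambda^2)=\rho_1$. Since $\rho_T$ vanishes outside $\{0,\lambda^2,e^2\}$ and its values add up to $k+1+d$, we conclude that $f_T=f$.

By Lemma \ref{poles}(iii), $T$ is integral. No $B_{j_l}$ has the eigenvalue $\lambda$, and $\lambda^2$ is a pole of $f_T$. So Lemma \ref{poles}(ii) gives $\mult(T;\lambda)=k$. As $\lambda_1(T)=c$ is unbounded, we obtain infinitely many trees.
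\end{proof}

Two problems remain open. First, we do not know whether $14$, $26$, $34$, or $46$ is the nullity of an integral tree. By Theorem \ref{main}, this is now a finite problem with explicit bounds. Second, what is the maximum order of an integral tree with a given even nullity $h$? When $4$ divides $h$, the natural candidate is $W(h/4-1,h/4+1)$, whose order is asymptotic to $h^3/8$. It is not always extremal: $X(7,8,32,33)$ has nullity $80$ and order $132562$, whereas $W(19,21)$ has the same nullity and order $57682$.

\begin{thebibliography}{99}

\bibitem{bro} A.E. Brouwer, Small integral trees, {\sl Electron. J. Combin.} 15 (2008), Note 1.

\bibitem{bh3} A.E. Brouwer and W.H. Haemers, The integral trees with spectral radius 3, {\sl Linear Algebra Appl.} 429 (2008), 2710--2718.

\bibitem{bh} A.E. Brouwer and W.H. Haemers, {\sl Spectra of Graphs}, Springer, New York, 2012.

\bibitem{cjs} G. Coutinho, E. Juliano, and T.J. Spier, The spectrum of symmetric decorated paths, arXiv:2305.09406.

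\bibitem{csi} P. Csikv\'ari, Integral trees of arbitrarily large diameters, {\sl J. Algebraic Combin.} 32 (2010), 371--377.

\bibitem{odd} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, Integral trees of odd diameters, arXiv:1011.4666.

\bibitem{gmt} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, Integral trees with given nullity, arXiv:1207.1802.

\bibitem{har} F. Harary and A.J. Schwenk, Which graphs have integral spectra?, in: {\sl Graphs and Combinatorics}, Lecture Notes in Math. 406, Springer, Berlin, 1974, 45--51.

\bibitem{jt} D.P. Jacobs and V. Trevisan, Locating the eigenvalues of trees, {\sl Linear Algebra Appl.} 434 (2011), 81--88.

\bibitem{jul} E. Juliano, Forbidden subdivision in integral trees, arXiv:2405.08028.

\bibitem{par} S. Parter, On the eigenvalues and eigenvectors of a class of matrices, {\sl J. Soc. Indust. Appl. Math.} 8 (1960), 376--388.

\bibitem{tem} G. Temple, The theory of Rayleigh's principle as applied to continuous systems, {\sl Proc. Roy. Soc. London Ser. A} 119 (1928), 276--293.

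\bibitem{wat} M. Watanabe, Note on integral trees, {\sl Math. Rep. Toyama Univ.} 2 (1979), 95--100.

\bibitem{ws} M. Watanabe and A.J. Schwenk, Integral starlike trees, {\sl J. Austral. Math. Soc. Ser. A} 28 (1979), 120--128.

\bibitem{wie} G. Wiener, Spectral multiplicity and splitting results for a class of qualitative matrices, {\sl Linear Algebra Appl.} 61 (1984), 15--29.

\end{thebibliography}

\end{document}
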